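# Terminal components of a directed hypergraph by one depth-first search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allamigeon proved that the terminal strongly connected components of a directed hypergraph with $n$ vertices and size $N$ can be computed in $O(N\alpha(n))$ time and linear space. We give a ten-line algorithm for this problem, with a one-page correctness proof. It is a depth-first search in which each hyperarc is followed from the lowest common ancestor of its tail. Every terminal component is then a whole subtree of the search forest, so nothing has to be contracted. Textbook union–find gives Allamigeon's bound. A table lookup, also proved here, gives time $O(N)$.

## 1. Introduction

A *directed hypergraph* has a finite vertex set $V$ and a set $A$ of *hyperarcs*. Each hyperarc $a$ has a nonempty *tail* $T(a)\subseteq V$ and a nonempty *head* $H(a)\subseteq V$. Write

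$$n=|V|\ge 1,\qquad m=|A|,\qquad N=n+\sum_{a\in A}\bigl(|T(a)|+|H(a)|\bigr).$$

Reachability is defined inductively: a vertex $u$ reaches itself, and if it reaches every vertex of $T(a)$, then it reaches every vertex of $H(a)$. The *strongly connected components* are the classes of mutual reachability. A component is *terminal* if its vertices reach nothing outside it.

**Theorem.** *The terminal components of a directed hypergraph can be computed deterministically in $O(N)$ space and*

1. *in time $O(N+(n+m)\alpha(n))$, and hence $O(N\alpha(n))$, using ordinary union–find;*
2. *in time $O(N)$ on a random access machine with unit-cost arithmetic on words of $O(\log N)$ bits.*

Here $\alpha$ is the inverse Ackermann function.

### Previous work

The bound $O(N\alpha(n))$ with linear space is the main theorem of Allamigeon [1] (Theorems 3 and 4 of the arXiv version). It was announced by Allamigeon, Gaubert and Goubault [2], who used it to test extremality in tropical cones. To our knowledge it is the best published bound, and no simpler proof has appeared.

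The algorithm of [1] runs a version of Tarjan's strong components algorithm [8] on the hyperarcs with a one-vertex tail. When it finds a terminal component of that digraph, it contracts the component. This can shrink further tails to one vertex, and the search then resumes in the changed digraph. The correctness proof uses two preliminary propositions, two intermediate algorithms, seven invariants and three further propositions.

### What is new

We prove the theorem with a different algorithm, based on one rule:

> As soon as the whole tail of a hyperarc has been visited, give its head to the lowest common ancestor of the tail in the search forest, if there is one.

Under this rule, the search of a subtree follows exactly the hyperarcs whose tails lie in that subtree (Lemma 2). This fact replaces the contractions, the stack of components, the intermediate algorithms and the invariants of [1]. The whole proof takes place in the input hypergraph.

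Part 1 uses one outside result, the running time of union–find, which [1] also uses. Part 2 uses none. In particular, we do not assume the correctness of any strong components algorithm for digraphs.

### Credit for the ingredients

- Counting the unvisited tail vertices of each hyperarc is standard in forward chaining [5].
- Allamigeon [1] already files a completed hyperarc by a union–find query on its first visited tail vertex. His sets represent contracted components, whereas ours record only which recursive calls have returned.
- Low values are due to Tarjan [8]; see [11] for a modern account.
- Finding lowest common ancestors by set union is classical [3, 10]. Postponing an ordinary arc to the common ancestor of its two ends appears in dominator algorithms, for example [6].
- The data structure for part 2 is a special case of the one of Gabow and Tarjan [7].

## 2. The algorithm

The search numbers the vertices $1,\dots,n$ in the order in which it visits them. Its global data are:

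- a counter $t$, initially $0$;
- lists of vertices $L[0],\dots,L[n]$, initially empty, in which repetitions are allowed;
- a set $U$, initially $\{0,1,\dots,n\}$, from which each call deletes its own number as it finishes.

The element $0$ is never deleted, so we can define

$$\operatorname{pred}(r)=\max\{\,j\in U: j\le r\,\}.$$

The main program goes through $V$ and calls Visit$(v)$ whenever $v$ is still unnumbered. The variables `i` and `low` are local to each call.

```
Visit(v):
 1   t := t+1;  num(v) := t;  i := t;  low := t
 2   for each hyperarc a whose last unnumbered tail vertex was v:
 3       append the vertices of H(a) to L[ pred( min{num(x) : x in T(a)} ) ]
 4   while L[i] is not empty:
 5       remove an entry w from L[i]
 6       if w is numbered:  low := min(low, num(w))
 7       else:              low := min(low, Visit(w))
 8   delete i from U
 9   if low < i:  return low
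10   output the set of vertices numbered i,...,t;  return 0
```

The list $L[i]$ may grow during the recursive call in line 7. The list $L[0]$ is never examined. Each vertex is visited exactly once and each head is appended exactly once, so the algorithm terminates.

**Example** (the hypergraph of [1, Figure 1]). Take the hyperarcs

$$u\to v,\quad v\to w,\quad w\to u,\quad \{v,w\}\to\{x,y\},\quad \{w,y\}\to z.$$

Starting at $u$, the vertices $u,v,w$ get the numbers $1,2,3$. Numbering $w$ puts $x$ and $y$ into $L[2]$. They are visited from $v$, after Visit$(w)$ has returned. Numbering $y$ completes the tail $\{w,y\}$. Now $\operatorname{pred}(3)=2$, so $z$ also goes into $L[2]$. Thus $x,y,z$ are leaves below $v$, and the output is $\{x\},\{y\},\{z\}$.

## 3. Correctness

Call $S\subseteq V$ *closed* if $T(a)\subseteq S$ implies $H(a)\subseteq S$ for every hyperarc $a$. By the definition of reachability, the set $R(u)$ of vertices reachable from $u$ is the least closed set containing $u$. A *minimal closed set* means an inclusion-minimal nonempty closed set.

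**Lemma 1.** *The terminal components are exactly the minimal closed sets.*

*Proof.* A nonempty set $C$ is a terminal component exactly when $R(u)=C$ for all $u\in C$. If this holds, then $C$ is closed, and every nonempty closed subset of $C$ contains some $R(u)=C$. Conversely, if $C$ is a minimal closed set and $u\in C$, then $R(u)$ is a nonempty closed subset of $C$, so $R(u)=C$. ∎

A call is *running* from its start until it returns. The phrase "during Visit$(v)$" includes the calls nested in it, at any depth. A list entry is *read* when line 5 removes it.

Let $D(v)$ be the set of vertices numbered during Visit$(v)$, that is, the subtree of $v$ in the search forest. When Visit$(v)$ finishes, these are the vertices numbered $\operatorname{num}(v),\dots,t$. So the set in line 10 is $D(v)$.

**Lemma 2.** *Let $a$ be a hyperarc and $v$ a vertex. If $T(a)\subseteq D(v)$, then all the entries appended for $a$ are read during Visit$(v)$. Otherwise none of them is.*

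*Proof.* Consider the moment when line 3 is executed for $a$, and let $r$ be the least number in $T(a)$. Then

$$T(a)\subseteq D(v)\iff \text{Visit}(v)\text{ is running at this moment and }\operatorname{num}(v)\le r. \tag{1}$$

Indeed, the tail vertex that has just been numbered lies in $D(v)$ exactly when Visit$(v)$ is running. If it is running, an already numbered vertex lies in $D(v)$ exactly when its number is at least $\operatorname{num}(v)$.

The calls numbered $1,\dots,r$ have all started, and those that have returned have deleted their numbers from $U$. So the calls on the right of (1) are those whose numbers lie in $U\cap\{1,\dots,r\}$.

If there are no such calls, the entries go to $L[0]$ and are never read. Otherwise they go to the list of the innermost such call, say Visit$(u)$. That call is either in lines 2–3 or waiting in line 7, so it will read all these entries itself before it returns. Whenever it reads one, the running calls are Visit$(u)$ and the calls enclosing it. These are exactly the calls on the right of (1). ∎

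**Lemma 3.**

(a) *$D(v)$ is closed if and only if no vertex read during Visit$(v)$ has a number less than $\operatorname{num}(v)$.*

(b) *Every minimal closed set $C$ equals $D(v)$, where $v$ is the first vertex of $C$ to be numbered.*

*Proof.* (a) By Lemma 2, the vertices read during Visit$(v)$ are exactly the head vertices of the hyperarcs whose tails lie in $D(v)$. Each of them is numbered by the time Visit$(v)$ returns. So it lies in $D(v)$ exactly when its number is at least $\operatorname{num}(v)$.

(b) We first show that $D(v)\subseteq C$, by induction on the numbering. We have $v\in C$. Any other $w\in D(v)$ was visited because an entry $w$, appended for some hyperarc $a$, was read during Visit$(v)$. By Lemma 2, $T(a)\subseteq D(v)$. All of $T(a)$ was numbered before that entry was appended, and hence before $w$. By induction $T(a)\subseteq C$. Since $C$ is closed, $w\in C$.

By Lemma 2 again, every vertex read during Visit$(v)$ is in the head of a hyperarc whose tail lies in $D(v)\subseteq C$. It therefore belongs to $C$, and its number is at least $\operatorname{num}(v)$. By (a), $D(v)$ is closed. By minimality, $D(v)=C$. ∎

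**Proposition 4.** *The algorithm outputs exactly the terminal components, each once.*

*Proof.* We first check the following rule.

$$\text{Visit}(v)\text{ outputs }D(v)\iff D(v)\text{ is closed and no call nested in Visit}(v)\text{ outputs a set.} \tag{2}$$

If a nested call outputs a set, it returns $0$. Every call enclosing it then has $\mathit{low}=0$ at line 9, and returns $0$ without output. If no nested call outputs a set, every nested call returns its own value of $\mathit{low}$. At line 9 of Visit$(v)$, the value of $\mathit{low}$ is then the minimum of $\operatorname{num}(v)$ and the numbers of all vertices read during Visit$(v)$. In this case (2) is Lemma 3(a).

Let $C$ be a minimal closed set, and write $C=D(v)$ by Lemma 3(b). By (2), a call nested in Visit$(v)$ could only output a nonempty closed proper subset of $C$. There is no such set, so Visit$(v)$ outputs $C$.

Conversely, suppose that Visit$(v)$ outputs $D(v)$. This set is nonempty and closed, so it contains a minimal closed set. As just shown, that set is output by some call Visit$(u)$, and $u\in D(v)$. By (2) this call is not nested in Visit$(v)$, so $u=v$. Hence $D(v)$ is a minimal closed set.

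Distinct vertices have distinct subtrees, so no set is output twice. Lemma 1 completes the proof. ∎

## 4. Running time

To implement line 2, store for each vertex the hyperarcs whose tails contain it. Store for each hyperarc the number of its unnumbered tail vertices. When $v$ is numbered, decrement the counters of its hyperarcs, and execute line 3 for those that reach zero.

Line 3 is executed once for each hyperarc $a$. It costs $O(|T(a)|+|H(a)|)$ plus one pred query. Each list entry is read at most once. The output sets are disjoint, and the recursion has depth at most $n$. So the algorithm uses $O(N)$ time and space, apart from **$n$ deletions from $U$ and $m$ pred queries**.

Partition $\{0,\dots,n\}$ into the classes on which pred is constant. Each class is an interval, and the value of pred on it is its least element. Initially the classes are singletons. Deleting $i$ from $U$ unites the class of $i$ with the class of $i-1$.

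**Proof of the Theorem, part 1.** Keep the classes in a union–find structure, storing the least element of each class with its representative. With union by rank and path compression, $p\ge k$ operations on $k$ elements take $O(p\,\alpha(k))$ time and $O(k)$ space [9; 4, Chapter 21]. Here $k=n+1$ and $p=O(n+m)$. ∎

This completes the proof of Allamigeon's theorem. For part 2 we use the fact that the classes are intervals. The next lemma is a known special case of [7], and we include its proof for completeness.

**Lemma 5.** *On the machine of part 2, any sequence of at most $n$ deletions and $m$ pred queries can be processed online in $O(n+m)$ time and $O(n)$ space.*

*Proof.* First consider a simple structure for the same problem on a universe $\{0,\dots,k-1\}$. Each element points to a record holding the two endpoints of its class, so a query takes constant time. To unite two classes, redirect the pointers of the smaller one and update the endpoints. An element's class at least doubles whenever its pointer is redirected. So all deletions together cost $O(k\log k)$.

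Now let $b=\lceil\log_2(n+1)\rceil$. Cut $\{0,\dots,n\}$ into $k=\lceil (n+1)/b\rceil$ blocks of $b$ consecutive integers, the last possibly shorter. Store:

- for each block $q$, the integer $M_q=\sum 2^s$, summed over all $0\le s<b$ with $qb+s\in U$;
- the set $Q=\{q:M_q\ne0\}$, which always contains $0$, in the simple structure;
- a table of $h(x)=\lfloor\log_2x\rfloor$ for $1\le x<2^b$, filled by $h(1)=0$ and $h(x)=h(\lfloor x/2\rfloor)+1$.

The table has $O(n)$ entries, and all deletions from $Q$ together cost $O(k\log k)=O(kb)=O(n)$.

To delete $qb+s$, where $0\le s<b$, subtract $2^s$ from $M_q$. If the result is zero, delete $q$ from $Q$.

To find $\operatorname{pred}(qb+s)$, let $x=M_q\bmod 2^{s+1}$. If $x>0$, the answer is $qb+h(x)$. Otherwise $q\ge1$, because $0\in U$. One query to $Q$ gives its largest element $q'\le q-1$, and the answer is $q'b+h(M_{q'})$. ∎

**Proof of the Theorem, part 2.** Maintain $U$ by Lemma 5. ∎

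The two decision problems treated in [1] inherit the linear bound.

**Corollary 6.** *On the machine of part 2, one can decide in time $O(N)$ whether a directed hypergraph is strongly connected, and whether some vertex is reachable from all vertices.*

*Proof.* The hypergraph is strongly connected exactly when $V$ is a terminal component. A vertex reachable from all vertices lies in every terminal component, so in that case there is only one. Conversely, every $R(u)$ contains a terminal component by Lemma 1. If there is only one, its vertices are reachable from all vertices. ∎
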